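# A short proof of the $O(n\log^{k-1}n)$ space bound for $k$-mismatch indexing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kociumaka and Radoszewski proved that every text of length $n$ has a $k$-mismatch index of $O(n\log^{k-1}n)$ words with the query time of the $k$-errata tree. We give a short, self-contained proof. It uses only the suffix tree of the text, predecessor search, and rank/select on plain bit vectors. It covers integer alphabets and every $k\ge1$, with constants independent of $k$.

## 1. Introduction

A *$k$-mismatch index* for a text $T[0..n)$ receives a pattern $P[0..m)$. It reports every position $i$ such that $T[i..i+m)$ and $P$ differ in at most $k$ places. Let $\mathrm{occ}$ be the number of such positions.

We use the word RAM with words of $\Omega(\log n)$ bits. Letters are integers bounded by $n^{O(1)}$, and logarithms are binary.

**Theorem** (Kociumaka and Radoszewski [KR25, Theorem 1.1]). *For every text of length $n$ and every integer $k\ge1$, there is a $k$-mismatch index of $O(n\log^{k-1}n)$ words that answers queries in $O(\log^k n\log\log n+m+\mathrm{occ})$ time.*

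### Previous work

Cole, Gottlieb and Lewenstein [CGL04] achieved this query time in $O(n\log^k n)$ words with their $k$-errata tree. Chan, Lam, Sung, Tam and Wong [CLSTW10] saved a factor of $\log n$ in space for constant alphabets. The theorem extends that saving to general alphabets. For constant alphabets, [KR25] also gives a smaller index by different methods, which we do not treat.

Bibbens, Borevitz and McCauley [BBM26] recently recast the errata tree as a single recursion on altered strings. They obtain smaller indexes, but with slower queries and superconstant time per occurrence, so their results do not imply the theorem.

To my knowledge, the only previous proof is the one in [KR25]. It combines:

- the errata tree, with its heavy paths and two kinds of weight-balanced group trees;
- the structures of [CGL04, CLSTW10] for longest-common-prefix searches from arbitrary trie nodes;
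- extensions of those structures to tries of fragments and of modified suffixes, and a search procedure for sampled tries;
- two compressed encodings of the last level, both based on succinct indexable dictionaries, one of them imported from [CLSTW10].

### What is new

The bounds are those of [KR25]. The contribution is a proof that invokes none of the components just listed. It has three steps.

1. **One elementary encoding** (Section 3). A merge of sorted blocks is stored using window counts and offsets. This is the only compression needed.
2. **One mismatch by integer keys** (Section 4). Relative to a pivot suffix, a one-mismatch query becomes three interval queries on integer keys computable in constant time. This removes all searching in auxiliary tries. It gives a linear-space index for *any set* of suffixes.
3. **A black-box reduction from $k$ mismatches to one** (Section 5). A halving recursion cuts off prefixes and never alters a letter. Every subproblem is therefore again a set of suffixes, queried with a suffix of $P$.

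Several underlying ideas are borrowed. The case analysis by first mismatch goes back to [CGL04]. Sampling and compressing the last level, with a telescoping space bound, is the strategy of [CLSTW10, KR25]. Skipping unwanted runs with a bit vector is from [KR25]. Splitting into four parts of at most half the size appears in [BBM26]. Truncating strings instead of altering them is due to Gawrychowski, Landau and Starikovskaya [GLS18]. The unary window counts follow Elias–Fano coding.

## 2. Conventions and standard tools

We may assume $n\ge4$, $1\le m\le n$ and $k\le n$. Put $L=\log n\ge2$.

Extend $T$ conceptually by an infinite increasing sequence of new letters, all larger than the letters of the alphabet. A *suffix* $s$ is an infinite suffix of this extended text, represented by its starting position. All positions we use are $O(n^2)$. Two distinct suffixes differ at every offset $j\ge n-1$.

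Let $\operatorname{rk}(s)$ be the number of suffixes lexicographically smaller than $s$. A suffix starting at position $i\ge n$ has rank $i$.

The letter $Q$ always denotes a possibly empty suffix of the pattern $P$. The ranks of the suffixes that start with $Q$ form an interval $I(Q)$, possibly empty. For a finite string $Y$, let
$$d(Y,s)=\bigl|\{j<|Y| : Y[j]\ne s[j]\}\bigr|.$$

We use three standard tools.

**Predecessor search** [Wil83]. A set of $N$ integers of $O(\log n)$ bits, each with a word of attached data, can be stored in $O(N)$ words so that predecessor and successor queries take $O(\log\log n)$ time.

**Bit vectors** [Cla96, Mun96]. A vector of $N\le n^{O(1)}$ bits can be stored in $O(N+\log n)$ bits with constant-time *rank* (count the ones in a prefix) and *select* (find the $i$-th zero or the $i$-th one).

**The suffix tree** [Gus97, §§7.8, 9.1]. With $O(n)$ words, and after $O(m)$ time spent on $P$, each of the following takes constant time:

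- computing $\operatorname{rk}(s)$ or $I(Q)$;
- finding the first mismatch between two suffixes, or between $Q$ and a suffix.

To recall why, store the suffix tree of $T[0..n]$ with leaf ranges, perfect hashing of children [FKS84], and constant-time lowest common ancestors. This handles ranks and pairs of suffixes. The matching-statistics algorithm finds, for all $Q$ in $O(m)$ total time, the locus of the longest prefix $Q'$ of $Q$ that occurs in $T$. Then $I(Q)$ is the leaf range of that locus if $Q'=Q$, and is empty otherwise. For any leaf $s'$ below the locus, the longest common prefix of $Q$ and $s$ has length $\min(|Q'|,\operatorname{lcp}(s',s))$. The empty $Q$ and suffixes starting in the padding are trivial cases.

By restarting just after each mismatch, we can list successive mismatches in constant time each. This one suffix tree is shared by all the structures below.

**Definition.** Let $S$ be a nonempty set of at most $n$ suffixes. A *$k$-index for $S$* receives a query $(Q,r)$ with *budget* $0\le r\le k$. It lists each $s\in S$ with $d(Q,s)\le r$ exactly once.

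## 3. Searching a merge without storing it

**Lemma 1.** *Let $B_1,\dots,B_t$ be disjoint nonempty subarrays ("blocks") of a stored array, with sizes $N_1,\dots,N_t$ summing to $N\le n$. Suppose their items have distinct $O(\log n)$-bit keys, each computable in constant time, and that the keys increase within each block. Then*
$$O\Bigl(t\log n+\sum_i N_i\log\frac{2N}{N_i}\Bigr)\tag{$*$}$$
*additional bits suffice for the following query. Given an interval $J$ and optionally one excluded block, list the items outside that block whose keys lie in $J$. The query takes $O(\log\log n)$ time plus $O(1)$ per listed item.*

*Proof.* Let $M$ be the list of all $N$ items sorted by key. We do not store $M$. We first show how to compute any entry $M[q]$ in constant time.

Number the blocks so that $N_1\ge N_2\ge\cdots$, and store where each begins. Put $w_i=\lceil N/N_i\rceil$. Since $iN_i\le N$, we have $i\le w_i$.

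For each $i$, cut $M$ into consecutive *$i$-windows* of length $w_i$, the last possibly shorter. There are at most $N_i$ of them. Form a bit vector by writing, for each $i$-window, a zero followed by a one for every item of $B_i$ in that window. This vector has at most $2N_i$ bits. One select and one rank give the number of items of $B_i$ that precede any given $i$-window.

For each position $q$, store a record $(i,o)$. Here $B_i$ is the block containing $M[q]$, and $o$ is the number of earlier items of $B_i$ in the same $i$-window. Both numbers are at most $w_i$, so we write each with $\lceil\log(w_i+1)\rceil$ bits. Concatenate the records and mark their boundaries in another bit vector.

To compute $M[q]$, locate its record by select and split it in half to read $i$ and $o$. Add $o$ to the number of items of $B_i$ preceding the $i$-window of $q$. The sum is the index of $M[q]$ within $B_i$, because $B_i$ is sorted by key. Everything stored so far fits in $(*)$.

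Two further structures take $O(N+\log n)$ bits, which is also within $(*)$:

- a predecessor structure holding the key and position of every $\lceil\log n\rceil$-th entry of $M$;
- a bit vector marking each $q$ for which $M[q]$ and $M[q-1]$ belong to different blocks.

Given $J$, find the first entry whose key is at least the left endpoint of $J$. This needs one predecessor query and a binary search among $O(\log n)$ entries, so it takes $O(\log\log n)$ time. Scan $M$ from there while the keys lie in $J$. On meeting an item of the excluded block, jump to the next marked position using rank and select, or stop if there is none. Every jump except possibly the last is followed by an output. ∎

## 4. One mismatch in linear space

**Lemma 2.** *Every set $S$ has a $1$-index of $O(|S|)$ words. A query with budget $r\in\{0,1\}$ takes $O(L^r\log\log n)$ time plus $O(1)$ per listed suffix.*

*Proof.* Store $S$ as a lexicographically sorted array, with a predecessor structure on its ranks. For $r=0$, list the members whose ranks lie in $I(Q)$. The rest of the proof treats $r=1$.

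**The tree.** Each node is a subarray $X$ of $S$, and the root is $S$. The *pivot* $p$ of $X$ is its middle element. For a string $x$ that has a mismatch with $p$, define:

- $a(x)$, the offset of the first mismatch;
- the *label* of $x$, which is the pair $(a(x),\,x[a(x)])$;
- $\hat x$, the string $x$ with its letter at offset $a(x)$ replaced by $p[a(x)]$.

Group $X\setminus\{p\}$ into *blocks* by label. The block with label $(a,c)$ consists of the members of $X$ that start with $p[0..a)\,c$. It is therefore a subarray lying on one side of $p$, and its size is at most $|X|/2$. The blocks are the children of $X$. The node stores their labels in a predecessor structure.

**Three conditions.** For $s\in X\setminus\{p\}$, consider:

1. $\hat s$ starts with $Q$;
2. $s$ starts with $\hat Q$;
3. $a(s)=a(Q)=a$, and $s[a+1..]$ starts with $Q[a+1..]$.

If $Q$ is a prefix of $p$, then $d(Q,s)\le1$ is equivalent to (1).

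Now suppose $Q$ is not a prefix of $p$, and $s$ and $Q$ have different labels. Their first mismatch is at offset $\min(a(s),a(Q))$. The statement that it is their only mismatch is exactly

- condition (1) if $a(s)<a(Q)$,
- condition (2) if $a(s)>a(Q)$,
- condition (3) if $a(s)=a(Q)$.

Moreover, (1) forces $a(s)<a(Q)$, because $\hat s$ agrees with $p$ through offset $a(s)$. Likewise, (2) forces $a(s)>a(Q)$. So the three conditions are mutually exclusive, and $d(Q,s)\le1$ holds if and only if one of them does.

**Each condition is an interval of keys.** Consider strings $x=p[0..j)\,y$, where $j\le n$ and $y$ is a suffix with $y[0]\ne p[j]$. Define
$$\operatorname{code}(x)=\begin{cases}(j,\ \operatorname{rk}(y))&\text{if } y[0]<p[j],\\ (3n-j,\ \operatorname{rk}(y))&\text{if } y[0]>p[j].\end{cases}$$
Pairs are ordered lexicographically and packed into $O(\log n)$-bit integers.

The code preserves lexicographic order. Among strings smaller than $p$, those that leave $p$ earlier are smaller. Among strings larger than $p$, those that leave earlier are larger. Strings that leave at the same offset are ordered by $y$.

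Both $s$ and $\hat s$ have this form, with $j$ the first and the second mismatch of $s$ with $p$, respectively. So the following keys are computable in constant time:
$$K_1(s)=\operatorname{code}(\hat s),\qquad K_2(s)=\operatorname{code}(s),\qquad K_3(s)=\bigl(a(s),\ \operatorname{rk}(s[a(s)+1..])\bigr).$$
Each key determines the starting position of $s$, so each $K_i$ is injective. Members of a block with label $(a,c)$ share their first $a+1$ letters and are ordered by $s[a+1..]$. Hence each $K_i$ increases within each block.

Let $Y$ be $Q$ or $\hat Q$. Then $x$ starts with $Y$ if and only if $\operatorname{code}(x)$ lies in the following interval $J(Y)$, computable in constant time.

- If $Y$ is a prefix of $p$, the requirement is $j\ge|Y|$. So $J(Y)$ consists of all pairs with first coordinate in $[\,|Y|,\ 3n-|Y|\,]$.
- Otherwise $Y=p[0..j')\,Q[j'..]$, where $j'$ is the first mismatch of $Q$ with $p$ if $Y=Q$, and the second if $Y=\hat Q$. The requirement is that $j=j'$ and $y$ starts with $Q[j'..]$. So $J(Y)=\{j'\}\times I(Q[j'..])$ if $Q[j']<p[j']$, and $J(Y)=\{3n-j'\}\times I(Q[j'..])$ otherwise.

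Conditions (1), (2) and (3) now read
$$K_1(s)\in J(Q),\qquad K_2(s)\in J(\hat Q),\qquad K_3(s)\in\{a(Q)\}\times I(Q[a(Q)+1..]).$$
At each non-leaf node, store the structure of Lemma 1 for each of the three keys.

**Query.** Start at the root. At each node, test the pivot directly and list it if $d(Q,p)\le1$.

- If $Q$ is a prefix of $p$, list the members satisfying (1) and stop.
- Otherwise, look up the block with the label of $Q$ and run the three interval queries with that block excluded. Then continue in that block. If there is no such block, exclude nothing and stop after the three queries.

Each answer is listed exactly once. Sizes halve, so we visit at most $L+1$ nodes. Each takes $O(\log\log n)$ time apart from output.

**Space.** Every member of $S$ is the pivot of exactly one node. So there are $|S|$ nodes and $|S|-1$ blocks in all. The labels, the pointers and the terms $t\log n$ in $(*)$ total $O(|S|\log n)$ bits.

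For the remaining terms of $(*)$, charge each member of a block $B$ of a node $X$ the amount
$$\log\frac{2|X|}{|B|}\le 2\log\frac{|X|}{|B|}.$$
The inequality holds because $|B|\le|X|/2$. Along the path of nodes containing a fixed suffix, these bounds telescope to at most $2\log|S|$. The total is $O(|S|\log n)$ bits, which is $O(|S|)$ words. ∎

## 5. From one mismatch to $k$

For a set $A$ of suffixes, write $A+j=\{s[j..]:s\in A\}$. This is a set of $|A|$ suffixes. For $j\le|Q|$,
$$d(Q,s)=d(Q[0..j),s)+d(Q[j..],s[j..]).$$
This gives the following rule.

> **Cutting rule.** Suppose $j\le|Q|$ and every $s\in A$ has exactly $e$ mismatches with $Q$ before offset $j$. If $e>r$, the query $(Q,r)$ has no answers in $A$. Otherwise it is equivalent to the query $(Q[j..],\,r-e)$ on $A+j$.

### The structure

We define a $k$-index $D(S,k)$ recursively. It always contains the $1$-index of Lemma 2 for $S$. If $k=1$ or $|S|=1$, it contains nothing else.

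Otherwise, let $U$ be the longest string that is a prefix of more than half the members of $S$. Put $u=|U|$. At least two members start with $U$, so $u<n$. Let $z$ be a median of the letters $s[u]$ over the members $s$ that start with $U$. Partition $S$ into four parts:

- $S_{\rm out}$, the members that do not start with $U$;
- $S_<$, $S_=$ and $S_>$, the members that start with $U$ and have $s[u]<z$, $s[u]=z$ and $s[u]>z$, respectively.

Each part has at most $|S|/2$ members. For $S_{\rm out}$ this holds because a majority start with $U$. For $S_=$ it follows from the maximality of $U$, and for $S_<$ and $S_>$ from the choice of $z$.

Subdivide $S_{\rm out}$ into the sets $S^e=\{s\in S:d(U,s)=e\}$ for $e\ge1$. Build the following children, for $\tau\in\{<,=,>\}$ and $1\le e\le k$, omitting empty sets:
$$\begin{aligned}
&D(S_{\rm out},\,k), && D(S_\tau+u,\,k),\\
&D(S^e+u,\,k-1), && D(S_\tau+(u+1),\,k-1).
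\end{aligned}$$
Every child set has size at most $|S|/2$. The sets in each row have total size at most $|S|$.

The node also stores $u$, $z$, one member that starts with $U$, and pointers to its children. The pointers for the sets $S^e$ are kept in a list sorted by $e$. Including its $1$-index, the node takes $O(|S|)$ words.

The recursion has depth at most $L$, and each step shifts positions by at most $n$. So positions remain $O(n^2)$, as promised in Section 2.

### The query

Consider a query $(Q,r)$ with $r\le k$. If $r\le1$, use the $1$-index. Otherwise, if $|S|=1$, test its one member in $O(r)$ time.

In the remaining case, let $\delta$ be the number of mismatches between $Q$ and $U$ at offsets below $\min(|Q|,u)$. In $O(r)$ time we either compute $\delta$ or find that $\delta>r$.

**Case A: $U$ is a proper prefix of $Q$.** Let $\tau\in\{<,=,>\}$ be the result of comparing $Q[u]$ with $z$. Apply the cutting rule to the following sets, which partition $S$.

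| Set | Cut at | Mismatches before the cut | New budget |
|---|---|---|---|
| $S_\tau$ | $u$ | $0$ | $r$ |
| $S_{\tau'}$, for each of the two $\tau'\ne\tau$ | $u+1$ | $1$ | $r-1$ |
| $S^e$ (skipped for $e>r$) | $u$ | $e$ | $r-e$ |

**Case B: $U$ is not a proper prefix of $Q$.** Query $S_{\rm out}$ with $(Q,r)$. All other members start with $U$, and we treat them as follows.

- If $\delta>r$, none of them is an answer.
- If $\delta\le r$ and $|Q|\le u$, all of them are answers. List them from the arrays of the children $S_\tau+u$, shifting back by $u$.
- If $\delta\le r$ and $|Q|>u$, then $\delta\ge1$. By the cutting rule, query the three sets $S_\tau+u$ with $(Q[u..],\,r-\delta)$.

In both cases, each call goes to a child whose parameter is at least the new budget. The sets handled are disjoint and contain all answers. By induction, every answer is listed exactly once.

A suffix found at position $i$ during a call with $Q$ corresponds to position $i-(m-|Q|)$ in the original query. We output that position directly, in constant time.

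### Space

Let $W(S,k)$ be the total size of the sets at all nodes of $D(S,k)$. The structure occupies $O(W(S,k))$ words. We claim that, for every integer $h\ge0$ with $|S|<2^{h+1}$,
$$W(S,k)\le|S|\,L^{k-1}(1+2/L)^h.$$
This is clear if $k=1$ or $|S|=1$, which covers $h=0$. Otherwise, apply induction on $h$ to the two rows of children. Since $1\le L^{k-2}$,
$$W(S,k)\le|S|+|S|\,(L^{k-1}+L^{k-2})(1+2/L)^{h-1}\le|S|\,L^{k-1}(1+2/L)^h.$$

### Time

Measure time in units of $O(\log\log n)$, leaving out the constant time per output. We claim that a query with budget $r$ on a set with $|S|<2^{h+1}$ costs at most
$$L^r(1+7/L)^h$$
units. For $r\le1$ this is Lemma 2.

For $r\ge2$, the node itself costs at most $r\le L^{r-1}$ units, which settles $|S|=1$ and hence $h=0$. In both Case A and Case B, the node makes at most one call with budget $r$ and at most three calls with each smaller budget. Since $\sum_{j<r}L^j\le2L^{r-1}$, induction on $h$ bounds the cost by
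$$L^{r-1}+(L^r+6L^{r-1})(1+7/L)^{h-1}\le L^r(1+7/L)^h.$$

### Proof of the theorem

Let $S$ be the set of suffixes starting at positions $0,\dots,n-1$. Store the suffix tree and $D(S,k)$. With $h=\lfloor L\rfloor$ we have $(1+2/L)^h\le\exp(2)$ and $(1+7/L)^h\le\exp(7)$. The space is therefore $O(n\log^{k-1}n)$ words.

Given $P$, preprocess it in $O(m)$ time and run the query $(P,k)$. Discard the listed positions greater than $n-m$, of which there are fewer than $m$. The remaining positions are exactly the $k$-mismatch occurrences of $P$, each listed once. The total time is
$$O(\log^k n\log\log n+m+\mathrm{occ}).$$
The query algorithm is deterministic, both bounds hold in the worst case, and no hidden constant depends on $k$. ∎
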